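# IMAGINARY QUADRATIC FIELDS $k$ WITH RANK $\mathrm{Cl}_2(k^1)\le 3$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $k^1$ be the Hilbert 2-class field of an imaginary quadratic field $k$. With no hypothesis on $\mathrm{Cl}_2(k)$, we determine all $k$ for which $\mathrm{Cl}_2(k^1)$ has rank 2 and all $k$ for which it has rank 3.

## 1. Introduction

Let $k$ be an imaginary quadratic field, $k^1$ its Hilbert 2-class field, and $k^\infty$ the union of its 2-class field tower. We study the number
$$r=\operatorname{rank}\mathrm{Cl}_2(k^1).$$

Benjamin, Lemmermeyer and Snyder found all fields with $r\le1$ in [1]. In [2] they characterized $r=2$ when $\mathrm{Cl}_2(k)\simeq(2,2^m)$, by the 2-class number of a quartic field. They left open the fields whose 2-class group contains $(4,4)$ or has rank 3, and later treated the group $(2,2,2)$ in [3]. Benjamin and Snyder [4] gave a criterion for $r=2$, applicable to the group $(4,4)$, in terms of class numbers of unramified quadratic and quartic extensions of $k$; we know it through the account in [10]. Individual fields with $r=3$ were computed by Bush [5] and Mayer [10]. Here we settle both $r=2$ and $r=3$ for all imaginary quadratic fields.

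Write $\operatorname{disc}k=d_1\cdots d_t$ with prime discriminants $d_i$, and let $p_i$ be the prime dividing $d_i$. As is known, and as we shall see again, $r=0$ if $t\le2$ or if $t=3$ and all $d_i$ are negative, while $r\ge5$ if $t\ge5$.

Let $h(D)$ be the 2-class number of $\mathbb Q(\sqrt D)$ in the strict sense. Call a pair $\{i,j\}$ *linked* if $(d_i/p_j)=-1$ or $(d_j/p_i)=-1$. For an unlinked pair, let $K_{ij}$ be the cyclic quartic extension of $\mathbb Q(\sqrt{d_id_j})$ that is unramified at all finite primes. If $d_1,d_2>0$, then $K_{12}$ is real if and only if $(p_1/p_2)_4(p_2/p_1)_4=+1$ (Scholz [14]).

Suppose that $t=3$ and $d_1,d_2>0>d_3$. If two or more pairs are linked, then $r=1$. Up to interchanging $d_1$ and $d_2$, three types remain:

A) only $\{2,3\}$ is linked;

B) only $\{1,2\}$ is linked;

C) no pair is linked.

Types A and B are those of [2], with $\mathrm{Cl}_2(k)\simeq(2,2^m)$. Type C consists of the fields with $t=3$ and $\mathrm{Cl}_2(k)\supseteq(4,4)$.

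We need one more invariant, defined by Hilbert symbols.

- In type B, let $E=\mathbb Q(\sqrt{d_1},\sqrt{d_2})$, let $\mathfrak P$ be a prime of $E$ above $p_3$, and put $\lambda(u)=(u,d_3)_{\mathfrak P}$.
- In type A with $8\mid h(d_1d_2)$, let $E$ be a nonnormal quartic subfield of $K_{12}$ containing $\sqrt{d_1}$. Let $\mathfrak P$ and $\mathfrak Q$ be unramified primes of degree one above $p_3$ and $p_2$, and put $\lambda(u)=(u,d_3)_{\mathfrak P}(u,d_2)_{\mathfrak Q}$.

In both cases $E$ is totally real and has units of all signatures (Lemma 4). On units, $\lambda$ is therefore the product of the sign characters at some number $\nu$ of real places. Since $\lambda(-1)=-1$, we have $\nu\in\{1,3\}$. For example, in type B with $p_3$ odd, take a unit $\eta$ with exactly one negative conjugate; then $\nu$ counts the conjugates of $\eta$ that are nonresidues modulo $\mathfrak P$.

For $d_3\ne-4$, let $(*)$ be the condition that $8\mid h(d_1d_3)$ and $8\mid h(d_2d_3)$. For $d_3=-4$ we need $(*)$ only in type B. There we shall find that $\nu=1$, so we may choose $\eta$ as above with $\eta\equiv3 \bmod \mathfrak P^2$. In this case $(*)$ means that $\eta\equiv1\bmod\mathfrak P'^3$ for both primes $\mathfrak P'$ obtained from $\mathfrak P$ by changing the sign of exactly one of $\sqrt{d_1},\sqrt{d_2}$.

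**Theorem 1.** *For $k$ of type A, B or C, the rank $r$ is given by the following table.*

| type | conditions | $r$ |
|---|---|---|
| A | $K_{12}$ complex | $1$ |
| A | $8\mid h(d_1d_2)$, $8\mid h(d_1d_3)$ and $\nu=1$ | $\ge5$ |
| A | all other cases | $3$ |
| B | $\nu=3$ | $2$ |
| B | $\nu=1$ | $3$ if $(*)$ fails, $\ge4$ if it holds |
| C | $K_{12}$ complex, $p_2$ not totally split in $K_{13}$ | $2$ |
| C | $K_{12}$ complex, $p_2$ totally split in $K_{13}$ (so $d_3\neq-4$) | $3$ if $(*)$ fails, $\ge4$ if it holds |
| C | $K_{12}$ real, $p_2$ not totally split in $K_{13}$ | $3$ |
| C | $K_{12}$ real, $p_2$ totally split in $K_{13}$ | $\ge4$ |

*In type A the rank $r$ is always odd. If $r=2$ and $h\le h'$ are the numbers $h(d_1d_3)$, $h(d_2d_3)$, then $\mathrm{Cl}_2(k^1)\simeq(h/2,\,h')$.*

**Theorem 2.** *Let $t=4$.*

a) *If $d_1,d_2,d_3>0>d_4$, then $r\ge3$. Equality holds if and only if $d_4\neq-4$ and the graph of linked pairs contains a cycle of length 4.*

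b) *Let $d_1,d_2,d_3<0<d_4$, and let $n$ be the number of $j\le3$ with $(d_4/p_j)=-1$. Call $l\le 3$ exceptional if $(d_l/p_i)=(d_l/p_j)=+1$, where $\{i,j,l\}=\{1,2,3\}$. Then $r\ge2$, and*

- *$r=2$ if and only if $n=3$, or $n=2$ and the index $l$ with $(d_4/p_l)=+1$ is not exceptional;*
- *$r=3$ if and only if $n=1$ and no index is exceptional.*

The statement that $r$ is odd in type A extends the result of [2] that $r\ne2$ there. Table 1 gives some examples. The entries for $-1015$, $-2379$ and $-6052$ agree with the computations in [5] and [10]. For $-2072$, only $r\ge3$ was obtained in [2]. The field of discriminant $-2760$ has a nonelementary 2-class group of rank 3, so it is not covered by [3].

TABLE 1

| disc $k$ | $d_1,d_2,\dots$ | case | $r$ |
|---|---|---|---|
| $-1015$ | $29,5,-7$ | A, $K_{12}$ real, $h(145)=4$ | $3$ |
| $-1240$ | $8,5,-31$ | B, $\nu=3$ | $2$, group $(2,8)$ |
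| $-2072$ | $8,37,-7$ | B, $\nu=1$, $h(-56)=4$ | $3$ |
| $-2379$ | $13,61,-3$ | C, $K_{12}$ real | $3$ |
| $-2760$ | $-3,-8,-23,5$ | $n=3$ | $2$ |
| $-6052$ | $17,89,-4$ | C, $K_{12}$ complex | $2$, group $(2,4)$ |
| $-19160$ | $8,5,-479$ | B, $\nu=1$, $(*)$ holds | $\ge4$ |

At the end of the paper we count the fields with $r=2$ and $r=3$, and show that $r\ge4$ for infinitely many fields with $\mathrm{Cl}_2(k)\simeq(2,2^m)$. We do not give residue criteria for the exact value of $r$ once $r\ge4$, and we do not know whether $r$ is unbounded for $t=3$.

Our starting point is the presentation of Galois groups by local relations due to Fröhlich [6] and Koch [9], which is also used in [3]. We apply Fox calculus to it, as Morishita [12] and Mizusawa [11] do in related settings. The key point is that the relations inherit a symmetry from the inertia involutions, and this symmetry fixes the parity of certain valuations. Section 2 contains the algebra, and Section 3 presents $\mathrm{Cl}_2(k^1)$ as a module. Section 4 interprets $\nu$, and Section 5 proves the theorems.

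## 2. Group Theoretic Preliminaries

All subgroups are closed, $[x,y]=xyx^{-1}y^{-1}$, and $F_n$ denotes the lower central series of a group $F$.

Let $t\ge3$, and let $W$ be the free pro-2 product of $t$ groups $\langle s_i\rangle$ of order 2. Let $F$ be the kernel of the character $s_i\mapsto-1$. For each $j$, the group $F$ is free on the elements $s_is_j$ $(i\ne j)$, and $s_j$ inverts these. Hence $\Phi(W)=\Phi(F)$, and every element of $W\setminus F$ acts on $X=F/F'$ by inversion.

Put $\Lambda=\mathbb Z_2[[X]]$ and $\Lambda_2=\Lambda/2\Lambda$, and let $\mathfrak m$ be the maximal ideal of $\Lambda_2$. The involution induced by $x\mapsto x^{-1}$ is written $\varphi\mapsto\bar\varphi$. The group $\mathcal M=F'/F'^2$ is a $\Lambda_2$-module.

The algebra $\mathbb F_2[[W]]$ consists of the power series in noncommuting variables $S_i=s_i-1$, subject only to $S_i^2=0$. Let $W_{(n)}$ be the group of $g\in W$ for which $g-1$ has no terms of degree less than $n$. The part of $g-1$ of degree $n$ is then the *form* of $g$ in degree $n$. Put $F_{(n)}=F\cap W_{(n)}$ and
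$$q_{ij}=S_iS_j+S_jS_i,\qquad \Delta_{ijl}=q_{ij}+q_{jl}+q_{il}.$$
Note that $[q_{ij},S_i]=0$.

**Lemma 1.** *Taking forms identifies*

- *$\mathfrak m/\mathfrak m^2$ with the span $V$ of the $S_i+S_j$;*
- *$F_{(2)}/F_{(3)}$ with the space with basis $q_{ij}$;*
- *$\mathcal M/\mathfrak m\mathcal M$ with the span of the $\Delta_{ijl}$;*
- *$\mathfrak m\mathcal M/\mathfrak m^2\mathcal M$ with the span of the $[q_{ij},S_l]$, for distinct $i,j,l$.*

*The only relations among the last elements are $[q_{ij},S_l]+[q_{jl},S_i]+[q_{il},S_j]=0$, and $V$ acts by the bracket.*

*Proof.* Let $I$ be the augmentation ideal of $\mathbb F_2[[F]]$. Since $s_t$ acts trivially on each $I^n/I^{n+1}$, the $n$-th power of the augmentation ideal of $W$ is $I^n\oplus I^{n-1}S_t$. So $F_{(n)}$ is the Zassenhaus filtration of $F$, and in particular $F_{(3)}=F^4F'^2F_3$ and $F_{(4)}=F^4F'^2F_4$.

As $F$ is free of rank $t-1$, the space $F_{(2)}/F_{(3)}$ has dimension $\binom t2$ and contains $\mathcal M/\mathfrak m\mathcal M$. Likewise $F_{(3)}/F_{(4)}\simeq\mathfrak m\mathcal M/\mathfrak m^2\mathcal M$ has dimension $2\binom t3$. The forms of $(s_is_j)^2$ and $[s_is_l,s_js_l]$ are $q_{ij}$ and $\Delta_{ijl}$. Comparing monomials gives the linear relations, and counting dimensions finishes the proof. □

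Now let $t=3$, and let $\{i,j,l\}=\{1,2,3\}$. The $\Lambda$-module $F'/F''$ is free, generated by the commutator of any basis of $F$. One such commutator is $c=z^2$, where $z=s_1s_2s_3$. We write the elements of $F'/F''$ as $c^\varphi$; then $zc^\varphi z^{-1}=c^{\bar\varphi}$.

Fox derivatives are taken with values in $\Lambda$. For a basis $x,x'$ of $F$ and $R\in F$ we have, modulo $F''$,
$$[R,x]=[x,x']^{-\partial R/\partial x'},\qquad [R,x']=[x,x']^{\partial R/\partial x}.\tag{1}$$

Let $X_l$ be the coset $s_is_jX^2$, and let $T_l\in\mathfrak m/\mathfrak m^2$ be the class of $u-1$ for $u\in X_l$. Thus $T_1,T_2,T_3$ are the three nonzero classes. We say that an element $\varphi+u\bar\varphi$ with $u\in X_l$ has *kind* $l$.

**Lemma 2.** *Let $g=\varphi+u\bar\varphi\in\Lambda_2$ have kind $l$.*

a) *We have $g\equiv\varphi(1)T_l\bmod\mathfrak m^2$. If $\varphi\in\mathfrak m$, then modulo $\mathfrak m^3$ we have $g\equiv0$ when $\varphi\in\mathbb F_2T_l+\mathfrak m^2$, and $g\equiv T_iT_j$ otherwise.*

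b) *If $\varphi$ is a unit, then $\mathcal O=\Lambda_2/(g)$ equals $\mathbb F_2[[Y]]$, where $Y=b-1$ for any $b\in X_i\cup X_j$. Among the elements with nonzero image in $\mathcal O$, those of kind $l$ have even valuation, and those of kind $i$ or $j$ have odd valuation.*

*Proof.* a) For $x\in X$ we have $x+\bar x=x^{-1}(x+1)^2$. This gives the first claim. If $\varphi\in\mathfrak m$ has linear part $T$, it also gives $g\equiv T(T+T_l)\bmod \mathfrak m^3$.

b) The description of $\mathcal O$ follows from a). Since $\bar g=u^{-1}g$, the involution acts on $\mathcal O$, and it acts nontrivially. The quotient field of $\mathcal O$ is totally ramified over the fixed field, so nonzero fixed elements have even valuation.

An element $\gamma=\varphi'+u'\bar\varphi'$ satisfies $\gamma=u'\bar\gamma$. If $u'=\omega/\bar\omega$, then $\gamma/\omega$ is fixed, so the valuations of $\gamma$ and $\omega$ have the same parity. In $\mathcal O$ we have $u=\varphi/\bar\varphi$, $b=Y/\bar Y$, and $x^2=x/\bar x$ for $x\in X$. Hence $\omega$ can be taken to be a unit if $u'\in X_l$, and $Y$ times a unit if $u'\in X_i\cup X_j$. □

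Let $v$ be the valuation of $\mathcal O$. For $u'\in X_l$ the element $u'+1$ has kind $l$, so $u'\equiv1\bmod Y^3$ implies $u'\equiv1\bmod Y^4$. From $\bar Y=Y/b$ we also find, for $\varphi\equiv\beta_0+\beta_1Y+\beta_2Y^2\bmod Y^3$, that
$$\varphi+\bar\varphi\equiv\beta_1Y^2\bmod Y^3,\qquad \varphi+b^{-1}\bar\varphi\equiv(\beta_1+\beta_2)Y^3\bmod Y^4\ \text{ if }\beta_0=0.\tag{2}$$

## 3. Number Theoretic Preliminaries

Define $\ell_{ij}\in\{0,1\}$ by $(d_i/p_j)=(-1)^{\ell_{ij}}$. If neither $d_i$ nor $d_j$ is $-4$, then $\ell_{ij}\ne\ell_{ji}$ exactly when both are negative. If $d_i=-4$, then $\ell_{ij}=1$ exactly when $d_j<0$.

The field $k^\infty$ is the largest Galois 2-extension of $\mathbb Q$ that is unramified at the finite primes other than the $p_j$ and whose completions at $p_j$ lie in $\mathbb Q_{p_j}^{\rm nr}(\sqrt{d_j})$. The group $\Gamma=\operatorname{Gal}(k^\infty/\mathbb Q)$ is generated by any choice of inertia involutions $s_j$, one for each $p_j$. Thus $\Gamma=W/N$ and $\operatorname{Gal}(k^\infty/k)=F/N$, and $N\subseteq\Phi(W)$ by genus theory.

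Let $y_j\in F$ lift a Frobenius element in the decomposition group belonging to $s_j$, and let $w\in W$ lift a complex conjugation. Modulo $\Phi(F)$ we have
$$y_j\equiv\prod_{i\ne j}(s_is_j)^{\ell_{ij}},\qquad w\equiv\prod_{d_i<0}s_i .$$
Conjugating $w$ by $F$ changes it modulo $F'$ by an arbitrary square. We may therefore assume that the second congruence holds modulo $F'$.

The elements $R_j=[y_j,s_j]$ and $R_\infty=w^2$ lie in $N$, and $R_\infty\in F'$. The form of $R_j$ in degree 2 is $\sum_i\ell_{ij}q_{ij}$.

The next result is a variant of the presentation of Fröhlich and Koch. We prove it because the prime 2 and the real place both matter here.

**Proposition 1.** *The group $N$ is the normal closure of $R_1,\dots,R_t$, and*
$$R_\infty\prod_{d_j\ne-4}R_j\in N^2[N,W].\tag{3}$$

*Proof.* Let $\chi:N\to\{\pm1\}$ be a nontrivial $W$-invariant character. The central extension $\widetilde\Gamma=W/\ker\chi$ of $\Gamma$ defines a class of order at most 2 in $\operatorname{Br}(\mathbb Q)$. Its local invariant is trivial at the unramified finite primes, and is $\chi(R_\infty)$ at infinity.

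At $p_j$ the local Galois group maps to $\Gamma$ through $\langle s_j\rangle\times\mathbb Z_2$, and $s_j$ lifts to an involution of $\widetilde\Gamma$. So the local class is trivial if $\chi(R_j)=1$. Otherwise it is the cup product of the character of $\sqrt{d_j}$ with the unramified quadratic character. This cup product is nontrivial exactly when $d_j$ has odd valuation at $p_j$, that is, when $d_j\neq-4$. The product formula now gives (3).

Suppose that $\chi(R_j)=1$ for all $j$. Then the Brauer class vanishes, so $G_{\mathbb Q}\to\Gamma$ lifts to $\widetilde\Gamma$. The lift is onto because $N\subseteq\Phi(W)$. At each $p_j$ there is also a local lift factoring through $\langle s_j\rangle\times\mathbb Z_2$. After twisting by a quadratic Dirichlet character, the global lift agrees with these local lifts on inertia and is unramified at all other finite primes. This contradicts the maximality of $k^\infty$. □

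**Proposition 2.** *We have $N\cap F'=[N,F]\langle R_\infty\rangle$. Consequently $\mathrm{Cl}_2(k^1)$ is the quotient of $F'/F''$ by the submodule generated by $R_\infty$ and the $[R_j,x]$ with $x\in F$. Any one index $j$ with $d_j\ne-4$ may be omitted here.*

*Proof.* Since $s_j$ inverts $R_j$, the group $N$ is the normal closure of the $R_j$ in $F$, and $N^2[N,W]=N^2[N,F]$. By (3), the $\mathbb Z_2$-module $N/[N,F]$ is generated by $R_\infty$ and the $t-1$ elements $R_j$ that are not omitted. The images of the latter in $X\simeq\mathbb Z_2^{t-1}$ generate a subgroup of finite index, so they are independent. This gives the first claim. The rest follows from $\mathrm{Cl}_2(k^1)\simeq F'/(N\cap F')F''$. □

Let $M=\mathrm{Cl}_2(k^1)/\mathrm{Cl}_2(k^1)^2$. This is a quotient of $\mathcal M$ of dimension $r$. Proposition 2 gives $r\ge\binom{t-1}2-1$, so $r\ge5$ for $t\ge5$. If $t=3$ and all $d_i$ are negative, then $w=c^\psi z$ for some $\psi$. Hence $R_\infty=c^{1+\psi+\bar\psi}$ generates $F'/F''$, and $r=0$.

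For the rest of this section let $t=3$ and $d_1,d_2>0>d_3$. Write $w\equiv c^\psi s_3\bmod F''$, and let $\varepsilon=\psi(1)\bmod 2$. Since $s_3=s_2s_1z$, we have $R_\infty\equiv c^{g_\infty}$ with
$$g_\infty=\psi+s_2s_1\bar\psi .$$

For fixed $j$ we use the basis $x_i=s_is_j$, $x_l=s_ls_j$ of $F$, and put $\varphi_{ij}=\partial y_j/\partial x_i$. Since $R_j=y_j(s_jy_js_j)^{-1}$ and $s_j$ inverts this basis, the chain rule gives
$$g_{ij}:=\partial R_j/\partial x_i=\varphi_{ij}+y_j^2x_i^{-1}\bar\varphi_{ij}.$$
Thus $g_{ij}$ has kind $l$ and $g_\infty$ has kind 3. By (1) and Proposition 2,
$$\mathrm{Cl}_2(k^1)\simeq\Lambda/J,\qquad J=(g_\infty,\ g_{ij}\ (i\ne j)).\tag{4}$$
To *omit $R_j$* will mean to drop the two generators $g_{ij},g_{lj}$. This is allowed for any one $j$ with $d_j\ne-4$. The fundamental formula of Fox calculus reads
$$g_{ij}(x_i-1)+g_{lj}(x_l-1)=y_j^2-1.\tag{5}$$

We have $\varphi_{ij}(1)\equiv\ell_{ij}\bmod 2$. In types A, B and C, define $\mu_{ij},\rho_j\in\{0,1\}$ by
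$$y_j\equiv x_i^{\ell_{ij}}x_l^{\ell_{lj}}\,x_i^{2\mu_{ij}}x_l^{2\mu_{lj}}(s_is_l)^{2\rho_j}\bmod F_{(3)}.\tag{6}$$
Differentiating gives, in $\Lambda_2$,
$$\varphi_{ij}\equiv\ell_{ij}+\mu_{ij}T_l+\rho_jT_j\bmod\mathfrak m^2.\tag{7}$$

Setting $s_l=1$ maps $\Gamma$ onto the dihedral group $\Gamma_{ij}=\langle s_i,s_j\rangle/(R_i,R_j)$. This is the Galois group over $\mathbb Q$ of the strict 2-class field of $\mathbb Q(\sqrt{d_id_j})$, so $s_is_j$ has order $h(d_id_j)$ in it.

**Lemma 3.** *Let $k$ be of type A, B or C.*

a) *If $\{i,j\}$ is unlinked, then $8\mid h(d_id_j)$ if and only if $\mu_{ij}=\mu_{ji}=0$.*

b) *If $\{j,3\}$ is unlinked, then $\mu_{3j}=\mu_{j3}$ for $d_3\ne-4$, and $\mu_{3j}=0$ for $d_3=-4$.*

c) *If $\{1,2\}$ is unlinked, then $\mu_{12}+\mu_{21}\equiv\varepsilon \bmod 2$, and $\varepsilon=0$ if and only if $K_{12}$ is real.*

d) *In type C, $\rho_j=0$ if and only if $p_j$ splits completely in $K_{il}$. Moreover $\rho_1=\rho_2$. This common value is $\varepsilon+\rho_3\bmod 2$ if $d_3\neq-4$, and $\varepsilon$ if $d_3=-4$.*

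*Proof.* Let $\{i,j\}$ be unlinked, and set $s_l=1$ in (6). We see that $\mu_{ij}=0$ if and only if the prime $\mathfrak p_j$ of $\mathbb Q(\sqrt{d_id_j})$ above $p_j$ lies in a strict class that is a fourth power. Also $R_j$ maps to $(s_is_j)^{4\mu_{ij}}$ modulo eighth powers, which gives a).

Part b) holds because $\mathfrak p_j\mathfrak p_3$ is principal if $d_3\ne-4$, and $\mathfrak p_j$ is principal if $d_3=-4$.

For c), the image of $w$ in $\operatorname{Gal}(K_{12}/\mathbb Q)$ is $(s_1s_2)^{2\varepsilon}$. The Artin symbol of $\mathfrak p_1\mathfrak p_2=(\sqrt{p_1p_2})$ is complex conjugation.

The first claim of d) follows by setting $s_j=1$ in (6). In type C we have $N\subseteq W_{(3)}$, so $N^2[N,W]\subseteq W_{(4)}$. The forms of $R_j$ and $R_\infty$ in degree 3 are $\rho_j[q_{il},S_j]$ and $\varepsilon[q_{12},S_3]$. Now apply (3) and Lemma 1. □

The relation in d) is a case of Rédei's reciprocity law [13].

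## 4. Arithmetic of some Wreath Product Extensions

Let $k$ be of type B, or of type A with $8\mid h(d_1d_2)$. Let $E$ be as in the Introduction.

**Lemma 4.** *The field $E$ is totally real with odd strict class number, and the primes $\mathfrak P$, $\mathfrak Q$ exist. There is a quadratic extension $E(\sqrt\theta)\subset k^\infty$ of $E$ that is ramified exactly at $\mathfrak P$, at $\mathfrak Q$ (in type A), and at $\nu$ real places.*

*Proof.* In type A, Lemma 3 shows that $K_{12}$ is real, and that both $s_2$ and a Frobenius element at $p_3$ generate decomposition groups conjugate to $\langle s_2\rangle$ in $\operatorname{Gal}(K_{12}/\mathbb Q)$. We may take $E$ to be the fixed field of $s_2$. As $s_2$ fixes two embeddings of $E$, the primes $\mathfrak P$ and $\mathfrak Q$ exist.

A quadratic extension of $E$ that is unramified at the finite primes lies in the field with group $\Gamma_{12}$. The subgroup of $\Gamma_{12}$ fixing $E$ is trivial in type B. In type A it is $\langle s_2,(s_1s_2)^4\rangle$, which is generated by two conjugates of $s_2$. In both cases it is generated by inertia groups, so the strict class number of $E$ is odd. Hence the signature map on units modulo squares is bijective.

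The local characters defining $\lambda$, multiplied by the $\nu$ sign characters, are trivial on global units. They therefore extend to a quadratic idele class character, which defines $E(\sqrt\theta)$. The completions of this field at $p_j$ lie in $\mathbb Q_{p_j}^{\rm nr}(\sqrt{d_j})$, so it is contained in $k^\infty$. □

Let $\Omega$ be the set of four embeddings of $E$, and let $P$ be the group induced by $\Gamma$ on $\Omega$. The action on the eight embeddings of $E(\sqrt\theta)$ gives a homomorphism
$$\pi:\Gamma\to Q=\mathbb F_2[\Omega]\rtimes P.$$
We write $\delta_\omega$ for the basis vectors of $\mathbb F_2[\Omega]$ and $\mathbf 1$ for their sum. By Lemma 4, $\pi(w)$ is a vector of weight $\nu$, that is, with $\nu$ nonzero coordinates.

**Proposition 3.** *The inertia generators can be chosen as follows, where $\sigma_i$ is the image of $s_i$ in $P$.*

*Type A: $\Omega=\mathbb Z/4$, $\sigma_1(x)=1-x$, $\sigma_2(x)=-x$, and $\pi(s_1)=\sigma_1$, $\pi(s_2)=\sigma_2\delta_0$, $\pi(s_3)=\delta_0$.*

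*Type B: $\Omega=P=\langle\sigma_1,\sigma_2\rangle\simeq(2,2)$, and $\pi(s_1)=\sigma_1$, $\pi(s_2)=\sigma_2$, $\pi(s_3)=\delta:=\delta_1$. For this choice $\rho_1=\rho_2=0$.*

*Proof.* The prime $\mathfrak P$ has degree one and is the only prime above $p_3$ that ramifies in $E(\sqrt\theta)$. So $\pi(s_3)$ is a basis vector, and the image of $\pi$ contains all of $\mathbb F_2[\Omega]$.

An involution of $Q$ is determined, up to conjugation by $\mathbb F_2[\Omega]$, by its image in $P$ and its coordinates at the fixed points of that image. Among $\sigma_1,\sigma_2$ in the two types, only $\sigma_2$ in type A has fixed points. It has two, and $\pi(s_2)$ has a nonzero coordinate at exactly one of them, namely the one belonging to $\mathfrak Q$. Label this point $0$. Replacing the $s_i$ by conjugates gives the stated formulas.

In type B we have $\pi((s_is_3)^2)=(1+\sigma_i)\delta$ for $i=1,2$. Also
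$$\pi(c^\chi)=\chi_0(1+\sigma_1\sigma_2)\delta+\chi_1\mathbf 1\quad\text{if }\ \chi\equiv\chi_0+\chi_1T_1\bmod(2,T_3,\mathfrak m^2).\tag{8}$$
Since $Q$ has exponent 4, it follows that $\pi(F_{(3)})\subseteq\{0,\mathbf 1\}$. By (6), the commutator of $\pi(y_1)$ and $\sigma_1$ is then $\rho_1\mathbf 1$. It is also $\pi(R_1)$, which is trivial. So $\rho_1=0$, and likewise $\rho_2=0$. □

Write $\psi\equiv\varepsilon+\beta T_1\bmod(2,T_3,\mathfrak m^2)$. In type B, (8) gives $\pi(w)=\delta+\varepsilon(1+\sigma_1\sigma_2)\delta+\beta\mathbf 1$. Hence
$$\pi(w)\text{ has weight }3\iff\beta=1.\tag{9}$$

**Proposition 4.** *Let $d_3=-4$. Suppose that $k$ is of type B, with generators as above, or of type C with $\varepsilon=0$. Then $\beta=0$. In particular $\nu=1$ in type B.*

*Proof.* Define $\pi:W\to Q$ in both cases by the formulas for type B; then (8) and (9) hold. For $j=1,2$ we have $\rho_j=\mu_{3j}=0$, by Lemma 3 and Proposition 3. So $\pi(y_j)\in\langle\sigma_1\sigma_2,\mathbf 1\rangle$. Also $\pi(y_3)\in\mathbb F_2[\Omega]$. Hence $\pi$ kills every $R_j$, and therefore $N$.

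Consider the group generated by anticommuting elements $e_\omega$ $(\omega\in\Omega)$ with $e_\omega^2=1$. Its semidirect product $\widetilde Q$ with $P$ is a central extension of $Q$ by $\pm1$. Lift $\pi$ to $\widetilde Q$ by $s_1\mapsto\sigma_1$, $s_2\mapsto\sigma_2$, $s_3\mapsto e_1$. Then $N$ maps into $\{\pm1\}$.

The group $P$ consists of even permutations, so it centralizes the product of all four $e_\omega$. Hence $R_1$ and $R_2$ map to 1, and by (3) so does $w^2$. But a product of three distinct $e_\omega$ has square $-1$. So $\pi(w)$ does not have weight 3. □

## 5. Classification

*Proof of Theorem 1.* Let $J_2$ be the image of $J$ in $\Lambda_2$, so that $r=\dim\Lambda_2/J_2$. By Lemma 2a),
$$g_{ij}\equiv\ell_{ij}T_l,\qquad g_\infty\equiv\varepsilon T_3\pmod{\mathfrak m^2}.$$
Hence $r\ge1$. Equality holds exactly when two pairs are linked, or $k$ is of type A with $\varepsilon=1$. From now on assume $r\ge2$.

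**Type C with $K_{12}$ real.** Here $J_2\subseteq\mathfrak m^2$. By (7) and Lemma 2a),
$$g_{ij}\equiv\rho_jT_iT_j,\qquad g_\infty\equiv\beta T_1T_2\pmod{\mathfrak m^3}.$$
If $\rho_1=\rho_2=1$, then $g_{21},g_{31},g_{32}$ span $\mathfrak m^2/\mathfrak m^3$. So $J_2=\mathfrak m^2$ and $r=3$.

If $\rho_1=\rho_2=0$, then either $d_3\ne-4$ and $\rho_3=0$, or $d_3=-4$ and $\beta=0$ by Proposition 4. In both cases the image of $J_2$ in $\mathfrak m^2/\mathfrak m^3$ is a proper subspace, so $r\ge4$.

**Setup for the other cases.** Choose an index $l$ and a generator $g$ of kind $l$ as follows:

- $l=1$ and $g=g_{23}$ in type A;
- $l=3$ and $g=g_{21}$ in type B;
- $l=3$ and $g=g_\infty$ in type C with $K_{12}$ complex.

Lemma 2b) applies to $\mathcal O=\Lambda_2/(g)$, and $r$ is the least valuation of the generators in (4).

Let $j\ne l$, and let $i$ be the third index. Then $\ell_{lj}=0$, $v(x_l-1)=1$ and $v(x_i-1)\ge2$. Consequently $x_i^2\equiv y_j^2\equiv1\bmod Y^4$. By (7), $\varphi_{ij}\equiv\ell_{ij}+\rho_jY\bmod Y^2$, so (2) gives
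$$g_{ij}\equiv\rho_jY^2+\ell_{ij}(x_i+1)\bmod Y^3.\tag{10}$$

*Claim. If $r\ge3$, then $g_{ij}$ and $g_{lj}$ both have valuation at least 4 if and only if $\mu_{lj}=0$.*

Indeed, $g_{ij}$ has kind $l$, so $v(g_{ij})\ge4$. By (5), $v(g_{lj})\ge4$ is then equivalent to $y_j\equiv1\bmod Y^3$. Now (10) gives $x_i^{\ell_{ij}}\equiv1+\rho_jY^2$, and (6) gives
$$y_j\equiv x_i^{\ell_{ij}}\bigl(1+(\mu_{lj}+\rho_j)Y^2\bigr)\equiv1+\mu_{lj}Y^2\bmod Y^3 .$$
This proves the claim.

**Type C with $K_{12}$ complex.** Only a generator of kind 3 can have valuation 2. By (10), $r=2$ if and only if $\rho_1=\rho_2=1$.

Otherwise $r\geq3$, and $d_3\ne-4$ by Lemma 3d), so we may omit $R_3$. By the Claim, $r\ge4$ if and only if $\mu_{31}=\mu_{32}=0$. By Lemma 3 this is $(*)$.

**Type B.** Choose the generators as in Proposition 3, and let $b=s_1s_3$. Since $g_{21}=0$ in $\mathcal O$ and $\rho_1=0$, (10) shows that $s_2s_1\equiv1$ modulo $Y^3$, hence modulo $Y^4$. Therefore $g_\infty\equiv\beta Y^2\bmod Y^3$ by (2).

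Omit $R_2$. The only generators of kind 3 that remain are $g_{21}$ and $g_\infty$. So $r=2$ if and only if $\beta=1$, which by (9) means $\nu=3$.

Now let $\nu=1$. Then $r\ge3$, and $v(g_\infty)\ge4$ by parity. If $d_3\ne-4$, omit $R_3$ instead; as in the previous case, $r\ge4$ if and only if $(*)$ holds.

If $d_3=-4$, continue to omit $R_2$. Since $\mu_{31}=0$, the Claim shows that $r\ge4$ if and only if $g_{13}\equiv g_{23}\equiv0\bmod Y^4$. Put $x=s_1s_3$ and $x'=s_2s_3$. Both are congruent to $b$ modulo $Y^4$, and $c=xx'^{-1}x^{-1}x'$. Both Fox derivatives of $c$ are thus congruent to $1+b^{-1}\equiv Y+Y^2\bmod Y^3$.

As $y_3\in\Phi(F)$, we can write $y_3\equiv x^{2\alpha}x'^{2\alpha'}c^\chi\bmod F''$, with $\chi\equiv\chi_0+\chi_1Y\bmod Y^2$. Then
$$\varphi_{13}\equiv\alpha Y+\chi_0(Y+Y^2)+\chi_1Y^2\bmod Y^3,$$
and similarly for $\varphi_{23}$ with $\alpha'$. By (2),
$$g_{13}\equiv(\alpha+\chi_1)Y^3,\qquad g_{23}\equiv(\alpha'+\chi_1)Y^3\pmod{Y^4}.$$
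By (8), these two coefficients are the coordinates of $\pi(y_3)$ at $\sigma_1$ and $\sigma_2$. They vanish exactly when $\sigma_1\mathfrak P$ and $\sigma_2\mathfrak P$ split in $E(\sqrt\theta)$.

Here $\theta$ has even valuation at every prime, so we may take it to be a unit. It has one negative conjugate, and $\mathfrak P$ is the only prime above 2 at which it is $3$ modulo 4. Hence $\theta=\eta$ up to a square, and the splitting condition is $(*)$.

**Type A with $K_{12}$ real.** Omit $R_2$. Apart from $g=g_{23}$, the remaining generators $g_{13},g_{21},g_{31},g_\infty$ have kind 2 or 3. By Lemma 2b), $r$ is odd. In particular $r\ge3$.

Now omit $R_1$ instead. By the Claim, $r\ge4$ if and only if $\mu_{12}=\mu_{13}=0$ and $v(g_\infty)\ge4$. By Lemma 3, the first two conditions say that 8 divides $h(d_1d_2)$ and $h(d_1d_3)$. Assume this, and choose the generators as in Proposition 3.

Put $a=s_2s_3$, $b=s_1s_3$ and $\tau=\sigma_1\sigma_2$, so that $\tau(x)=x+1$. Then $\pi(a)=\sigma_2$, $\pi(b)=\sigma_1\delta_0$ and $\pi(c)=\tau^2$. Conjugating by $\pi(b)$ gives
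$$\pi(c^Y)=\delta_1+\delta_3,\qquad\pi(c^{Y^2})=\mathbf 1 .$$
These two elements and $\tau^2$ generate an elementary abelian group of order 8, which is normalized by $\pi(b)$ and centralized by $\pi(a)$. This group is therefore $\pi(F')\simeq\mathcal O/Y^3$. It follows that $a\equiv1$ modulo $Y^3$, hence modulo $Y^4$.

Thus $s_2s_1=ab^{-1}\equiv b^{-1}\bmod Y^4$. Write $\psi\equiv\beta_1Y+\beta_2Y^2\bmod Y^3$. By (2),
$$g_\infty\equiv(\beta_1+\beta_2)Y^3\bmod Y^4,\qquad\text{while}\qquad \pi(w)=\delta_0+\beta_1(\delta_1+\delta_3)+\beta_2\mathbf 1 .$$
The vector $\pi(w)$ has weight 1 exactly when $\beta_1=\beta_2$. So $v(g_\infty)\ge4$ if and only if $\nu=1$. In that case $r\ge5$, because $r$ is odd.

**The structure when $r=2$.** Here $l=3$, and there is a generator $g'$ of kind 3 with $v(g')=2$. So $\Lambda/(g,g')$ is generated by two elements over $\mathbb Z_2$.

Map $\Lambda$ onto $S=\mathbb Z_2[b]/(b^2-1)$ by $s_1s_2\mapsto-1$ and $s_1s_3\mapsto b$. The involution becomes trivial on $S$, so all elements of kind 3 map to 0. As $S$ is free of rank 2, we get $\Lambda/(g,g')=S$.

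The generators $g_{13}$ and $g_{31}$ map to $\alpha_{13}(1+b)$ and $\alpha_{31}(1+b)$, where $\alpha_{ij}$ is the value of $\varphi_{ij}$ at $b=1$. Now set $s_2=1$, and write the image of $y\in F$ as $(s_1s_3)^{\alpha(y)}$ times a power of $s_3$. Then $\alpha$ is the crossed homomorphism given by $\partial/\partial(s_1s_3)$ evaluated at $b=1$. Hence $R_3$ maps to $(s_1s_3)^{2\alpha_{13}}$, and in the same way $R_1$ maps to $(s_3s_1)^{2\alpha_{31}}$.

The presentation of $\Gamma_{13}$ shows that $2\alpha_{13}$ and $2\alpha_{31}$ generate the ideal $h(d_1d_3)\mathbb Z_2$. Treating $g_{23}$ and $g_{32}$ in the same way, we obtain
$$\mathrm{Cl}_2(k^1)\simeq S\big/\bigl(\tfrac12h(d_1d_3)(1+b),\ \tfrac12h(d_2d_3)(1-b)\bigr).$$
The elementary divisors of this group are $h/2$ and $h'$. □

*Proof of Theorem 2.* By Lemma 1, a linear functional on $\mathfrak m\mathcal M/\mathfrak m^2\mathcal M$ is a family of values $\xi_{ij}^l=\xi_{ji}^l\in\mathbb F_2$ on the $[q_{ij},S_l]$ such that
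$$\xi_{ij}^l+\xi_{jl}^i+\xi_{il}^j=0.\tag{11}$$
The form of $R_j$ in degree 2 commutes with $S_j$. So its brackets with $V$ span the same space as its brackets with all the $S_l$. Hence the functional kills all $[R_j,x]$ if and only if
$$\sum_{i\ne j,l}\ell_{ij}\,\xi_{ij}^l=0\qquad\text{for all }j\ne l.\tag{12}$$
By Proposition 2, the dual of $\mathfrak mM/\mathfrak m^2M$ is defined by (11), (12) and the equations coming from $R_\infty$.

**a)** Here $w=fs_4$ with $f\in F'$. So $R_\infty\in\mathfrak m\mathcal M$, and it contributes one linear equation, which involves only the $\xi^4_{ij}$. Thus $\dim M/\mathfrak mM=3$, and $r=3$ if and only if the system has no nonzero solution.

Let $d_4=-4$, so that $\ell_{4j}=0$ for all $j$. Put $\xi_{ij}^l=0$ whenever $i,j\le3$. For $\{i,j,l\}=\{1,2,3\}$ put $\xi_{i4}^l=\ell_{j4}$, or put $\xi_{i4}^l=1$ if all $\ell_{j4}$ vanish. This is a nonzero solution, so $r\ge4$.

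Let $d_4\ne-4$. Then $(\ell_{ij})$ is the adjacency matrix of the graph of linked pairs, and (12) says the following. If the three vertices other than $l$ form a triangle, then the three values $\xi^l_{ij}$ are equal. Otherwise $\xi_{ij}^l=0$ for every edge $\{i,j\}$. Equations (11) and (12) are symmetric in the four indices, and we solve them case by case.

- *No triangle.* A triple of vertices containing $e$ edges contributes $2-e$ to the dimension of the solution space. The total is 0 for a 4-cycle. Otherwise the graph has at most three edges, each lying in two triples, and the total is at least 2.
- *A triangle but no 4-cycle.* Say the edges are $12,13,23$ and possibly $34$. Choose $\xi_{14}^2$ and $\xi_{24}^1$ freely. Give their sum as value to all $\xi_{ij}^4$ and to $\xi_{14}^3,\xi_{24}^3$, and let the other unknowns be 0. So the dimension is at least 2.
- *All edges except $12$.* Equation (11) for the triples $134$ and $234$ shows that all $\xi^1_{ij}$ and $\xi^2_{ij}$ vanish. The other two triples then give $\xi_{12}^3=\xi_{12}^4=0$, so $\xi=0$.
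- *The complete graph.* The value $\xi_{ij}^l$ depends only on $l$, and any three of these four values have sum 0. So $\xi=0$.

One further equation cannot annihilate a space of dimension at least 2. This proves a).

**b)** Now $R_\infty$ has form $\Delta_{123}$ in degree 2, so $\dim M/\mathfrak mM=2$. This form commutes with $S_1+S_2+S_3$, so the equations from $R_\infty$ say that $\xi$ kills every $[\Delta_{123},S_l]$.

For $\{i,j,l\}=\{1,2,3\}$ put $\alpha_l=\xi_{ij}^4$, $\beta_{ij}=\xi_{i4}^j$ and $n_j=\ell_{4j}$. The full system is $\xi_{ij}^l=0$ together with
$$\alpha_1+\alpha_2+\alpha_3=0,\qquad \ell_{ij}\alpha_l+\ell_{lj}\alpha_i=0,\qquad\beta_{ij}+\beta_{ji}=\alpha_l,\qquad n_i\beta_{ij}=0.$$
The equations (12) with $j=4$ follow from these, since $\ell_{i4}=1$ implies $n_i=1$.

The solutions with $\alpha=0$ form a space of dimension $\binom{3-n}2$. If $l$ is exceptional, then $\ell_{il}=\ell_{jl}=1$; in particular there is at most one exceptional index. A nonzero $\alpha$ with sum 0 has exactly one zero coordinate $\alpha_l$, and it satisfies the second set of equations if and only if $l$ is exceptional. It then extends to a solution unless $n_l=n_i=1$ for some $i\ne l$.

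Hence $\mathfrak mM=0$, that is $r=2$, exactly under the stated conditions. The space $\mathfrak mM/\mathfrak m^2M$ has dimension 1 in the two cases below, and in all remaining cases it has dimension at least 2, so that $r\ge4$.

*Case 1: $n=1$ and no index is exceptional.* Say $n_1=1$. The only nonzero values of the nonzero solution are $\beta_{23}=\beta_{32}=1$. The nonzero elements of $M/\mathfrak mM$ are $\Delta_{124},\Delta_{134},\Delta_{234}$. Bracketing them with $S_3+S_4$, $S_2+S_4$, $S_2+S_4$ respectively shows that none of them is killed by all of $V$.

Given $T\in V$, choose $u\neq0$ in $M/\mathfrak mM$ with $Tu=0$, and then $T'\in V$ with $T'u\ne0$. The element $T'u$ spans $\mathfrak mM/\mathfrak m^2M$, and $TT'u=T'Tu=0$ in $\mathfrak m^2M/\mathfrak m^3M$. So $\mathfrak m^2M=0$ and $r=3$.

*Case 2: $n_1=n_2=1$, $n_3=0$, and $3$ is exceptional* (after renumbering). We must show that $r\ge4$. The nonzero values of the nonzero solution $\xi$ are $\alpha_1=\alpha_2=\beta_{31}=\beta_{32}=1$. Thus $\xi$ kills every $[\Delta_{124},S_l]$, and it takes the values $1,1,0,1$ on $[\Delta_{134},S_l]$ for $l=1,2,3,4$. The forms of the elements of $N$ in degree 2 span the space with basis $q_{12},q_{14},\Delta_{124},\Delta_{123}$.

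Put $e=y_3$, so that $e\equiv s_1s_2\bmod\Phi(F)$. Then $es_3=fw'$ with $f\in F'$ and $w'$ conjugate to $w$. In $\Gamma$ we have
$$e^2=(es_3)^2=f\cdot w'fw'^{-1}.$$
The form of the last element in degree 3 is the bracket of the form of $f$ with $S_1+S_2+S_3$, and $\xi$ kills this. Hence $e^2\in NF'^2F_4$.

The space $N/N^2[N,F]$ has dimension at most 4. So $N$ is the normal closure in $F$ of $R_\infty$ and three elements
$$U_1=e^2f_1,\qquad U_2=a^2f_2,\qquad U_3=g^4f_3,$$
whose forms are $q_{12}$, $q_{14}$ and $\Delta_{124}$. Here $a\equiv s_1s_4\bmod\Phi(F)$, $g\in F$ and $f_i\in F'$. In $\mathcal M$ we have $f_1\in\mathfrak m^2\mathcal M$ and $f_2\in\mathfrak m\mathcal M$, and $f_3$ has form $\Delta_{124}$.

Put $b=s_1s_3$ and $Y=b-1$. The elements $e,a,b$ are a basis of $F$. Fox derivatives identify $F'/F''$ with the module of syzygies of $e-1,a-1,b-1$. So $\mathcal M$ is generated by $c_1=[e,a]$, $c_2=[a,b]$, $c_3=[b,e]$, subject only to
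$$Yc_1+(e-1)c_2+(a-1)c_3=0.\tag{13}$$
The forms of $c_1,c_2,c_3$ are $\Delta_{124},\Delta_{134},\Delta_{123}$. Therefore $M/\mathfrak m^2M$ has basis $c_1,c_2,Yc_2$. In this module $a$ and $e$ act trivially, $Yc_1=0$, and $c_3\in\mathbb F_2Yc_2$. Write $f_2=\kappa Yc_2$ and $f_3=c_1+\kappa'Yc_2$ in $M/\mathfrak m^2M$.

Define a $\Lambda_2$-module $M^*$ with basis $c_1,\ c_2,\ Yc_2,\ \zeta=Y^2c_2$ by
$$(a-1)c_2=\kappa\zeta,\qquad (e-1)c_2=Yc_1=\kappa'\zeta,$$
all remaining products of $a-1$, $e-1$, $Y$ with basis elements being zero. These three operators commute, and $M^*/\mathbb F_2\zeta=M/\mathfrak m^2M$.

Either lift of $c_3$ to $M^*$ satisfies (13), and so defines a surjection $\mathcal M\to M^*$. Since $R_\infty\equiv c_3\bmod\mathfrak m\mathcal M$, one of these two surjections kills $R_\infty$. We check that it also kills $[U_i,x]$ for $x\in\{e,a,b\}$. In $\mathcal M$ we have, for $f\in F'$,
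$$[yf,x]=[y,x]+y(x-1)f,\qquad [y^2,x]=(y-1)[y,x].$$
Since $\mathfrak m^3M^*=0$, the only commutators in which a nonzero term can occur are
$$[U_2,b]=(a-1)c_2+Yf_2=\kappa\zeta+\kappa\zeta=0,\qquad[U_3,b]=Yf_3=\kappa'\zeta+\kappa'\zeta=0.$$
By Proposition 2, $M^*$ is a quotient of $M$. Hence $r\ge4$. □

We close with two consequences concerning how often the various ranks occur.

**Corollary 1.** *As $x\to\infty$, the numbers of imaginary quadratic fields with $|\operatorname{disc}k|\le x$ and $r=2$, respectively $r=3$, are asymptotic to*
$$\frac{13}{768}\,\frac{x(\log\log x)^3}{\log x}\qquad\text{and}\qquad\frac1{96}\,\frac{x(\log\log x)^3}{\log x}.$$

*Proof.* Only odd discriminants with $t=4$ contribute to the main term. The number of products $p_1p_2p_3p_4\le x$ of distinct odd primes is asymptotic to $x(\log\log x)^3/(6\log x)$. Among them, the residues $p_i\bmod4$ and the symbols $(p_i/p_j)$, $i<j$, are asymptotically independent and equidistributed (Gerth [7]).

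Cases a) and b) of Theorem 2 each occur with proportion $\frac14$. In case a), the rank is 3 for 10 of the 64 graphs. In case b), the rank is 2 with proportion $\frac18+\frac38\cdot\frac34=\frac{13}{32}$, and it is 3 with proportion $\frac38\cdot\frac14=\frac{6}{64}$. □

**Corollary 2.** *There are infinitely many imaginary quadratic fields with $\mathrm{Cl}_2(k)\simeq(2,2^m)$ for some $m$ and $r\ge4$.*

*Proof.* Let $E=\mathbb Q(\sqrt2,\sqrt5)$. Adjoin to $E$ the 80th roots of unity and the square roots of all its units. By Chebotarev's theorem, infinitely many primes $p$ have a complex conjugation as Frobenius element in this field. For such $p$, the field of discriminant $-40p$ has type B and $\nu=1$, and $p\equiv-1\bmod80$.

By classical criteria (see [8]), $8\mid h(-8p)$ for $p\equiv-1\bmod16$, and $8\mid h(-5p)$ for $p\equiv-1\bmod20$. So $(*)$ holds, and Theorem 1 applies. □

**Example.** In $\mathbb Q(\sqrt2,\sqrt5)$ we may take $\eta=\frac12(3+\sqrt2+\sqrt5+\sqrt{10})$. Modulo 31 its conjugates are $17,25,23,3$, of which three are nonresidues. So $r=2$ for the discriminant $-1240$, in agreement with [2]. Modulo 479, where 2 is a residue, the conjugates of $2\eta$ are $15,365,35,76$, and only 76 is a nonresidue. Since $479\equiv-1\bmod 80$, we get $r\ge4$ for the discriminant $-19160$.
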